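\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\def\SZ{\mathbf{Z}}
\def\SQ{\mathbf{Q}}
\def\SC{\mathbf{C}}
\def\SP{\mathbf{P}}
\def\KB{\bar{\kappa}}
\def\KH{\kappa_{1/2}}
\def\cE{\mathcal{E}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{On weakly rigid homology planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\SQ$-homology planes of logarithmic Kodaira dimension two.
We show that such a plane satisfies the weak rigidity equation $K(K+D)=0$
if and only if $K+\frac12D$ is not big.
For integral homology planes, we prove that this equation is equivalent to
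Palka's Negativity Conjecture.
Together with the work of Pe{\l}ka,
this classifies the weakly rigid integral homology planes,
including all those ruled by rational curves with at most four punctures.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
A smooth complex algebraic surface $U$ is a \emph{$\SQ$-homology plane}
if $H_i(U,\SQ)=0$ for $i>0$.
It is a \emph{homology plane} if the same holds over $\SZ$.
Complements of rational cuspidal plane curves are $\SQ$-homology planes,
and contractible surfaces are homology planes.
The planes of logarithmic Kodaira dimension $\KB\le1$ are well understood
(see \cite{Pa1}), so we assume that $\KB(U)=2$.

Write $U=V\setminus D$, where $V$ is a smooth projective surface and
$D$ is a simple normal crossing (SNC) divisor.
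We take this completion \emph{minimal}, so that
every $(-1)$-curve in $D$ meets the rest of $D$ in at least three points.
Put
\[
p(U)=K_V(K_V+D),\qquad \KH(U)=\kappa(V,K_V+\tfrac12D).
\]
Both numbers depend only on $U$.
We call $U$ \emph{weakly rigid} if $p(U)=0$.
Our first result describes weak rigidity in terms of $\KH$.

\begin{theorem}\label{thm1}
Let $U$ be a $\SQ$-homology plane with $\KB=2$.
Then $0\le p(U)\le3$.
The equality $p(U)=0$ holds if and only if $\KH(U)\le1$.
\end{theorem}

The values $\KH=0,1$ are then excluded by a condition on the first homology group.

\begin{theorem}\label{thm2}
Let $U$ be a homology plane with $\KB=2$, or more generally
a $\SQ$-homology plane with $\KB=2$ such that the order of $H_1(U,\SZ)$ is prime to $6$.
The following conditions are equivalent.
\begin{enumerate}
\item[\textnormal{(i)}] $K_V(K_V+D)=0$.
\item[\textnormal{(ii)}] $\KH(U)\le1$.
\item[\textnormal{(iii)}] $\KH(U)=-\infty$.
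\item[\textnormal{(iv)}] $H^2(V,T_V(-\log D))=0$.
\end{enumerate}
Without the assumption on $H_1(U,\SZ)$,
condition \textnormal{(i)} does not imply \textnormal{(iii)}.
\end{theorem}

Condition (iii) is the Negativity Conjecture of Palka \cite{Pa2}.
Pe{\l}ka \cite{Pe} determined all $\SQ$-homology planes with $\KB=2$ which satisfy it.
They form finitely many discrete series,
each constructed from an arrangement of lines and conics.
They satisfy $H^i(V,T_V(-\log D))=0$ for all $i$,
and they have at most six automorphisms.

A \emph{$\SC^{(n*)}$-ruling} of $U$ is a $\SP^1$-fibration of some SNC-completion of $U$
whose general fiber meets the boundary in $n+1$ points.
If $n\le3$, then $K+\frac12D$ has non-positive degree on the fiber, so it is not big.
The two theorems therefore give the following.

\begin{corollary*}
Every $\SQ$-homology plane with $\KB=2$ which has a $\SC^{(n*)}$-ruling with $n\le3$
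is weakly rigid.
The weakly rigid homology planes with $\KB=2$ are exactly the homology planes
in the list of \cite{Pe}.
In particular, that list contains every contractible surface with $\KB=2$
which has a $\SC^{(3*)}$-ruling.
\end{corollary*}

Weak rigidity and the existence of a $\SC^{(3*)}$-ruling were conjectured
by tom Dieck \cite{tD}.
Condition (iv) belongs to the Rigidity Conjecture of Flenner and Zaidenberg \cite{FZ},
who showed that it implies (i).
See \cite{Pa1} for a survey of these conjectures.
By \cite{Pe}, condition (iii) implies (iv).
What is new in Theorem~\ref{thm2} is that (i) and (ii) each imply (iii).
We do not prove that every homology plane is weakly rigid,
so we fall short of a classification of all homology planes.
Theorem~\ref{thm2} reduces it to the numerical identity (i).

The $\SQ$-homology planes with $\SC^{**}$-fibrations were studied in \cite{MS}.
Tono \cite{To} used them to classify the rational bicuspidal plane curves
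whose strict transform $C'$ on the minimal embedded resolution has $(C')^2=-1$.
In the next case, $(C')^2=-2$, the curve $C'$ and the two adjacent $(-1)$-curves
form a fiber of a $\SC^{(3*)}$-ruling, so Theorem~\ref{thm1} applies.
The rational cuspidal curves satisfying (iii) were classified in \cite{PP}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $U$ be a $\SQ$-homology plane with $\KB=2$,
let $(V,D)$ be a minimal completion, and put $p=p(U)$.
We write $e(\cdot)$ for the topological Euler characteristic
and $\equiv$ for numerical equivalence.
We use the following known facts.

\begin{lemma}\label{lem:known}
The following assertions hold.
\begin{enumerate}
\item[\textnormal{(i)}]
\textnormal{(\cite{Fu,GPS,MS})}
The surface $U$ is affine and rational.
The divisor $D$ is a tree of smooth rational curves,
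and its intersection matrix has determinant $\pm|H_1(U,\SZ)|^2$.
\item[\textnormal{(ii)}]
\textnormal{(\cite{MT})}
The surface $U$ contains no curve isomorphic to the affine line.
\item[\textnormal{(iii)}]
\textnormal{(Bogomolov--Sommese, see \cite{EV})}
No invertible subsheaf of $\Omega^1_V(\log D)$ is big.
\item[\textnormal{(iv)}]
\textnormal{(\cite{I})}
A smooth surface with $\KB=2$ has a finite automorphism group.
\end{enumerate}
\end{lemma}

Since $D$ is a rational tree, we have $D(K_V+D)=-2$.
The sheaf $\cE=\Omega_V^1(\log D)$ therefore has
\begin{equation}\label{eq:chern}
c_1(\cE)^2=(K_V+D)^2=p-2,\qquad c_2(\cE)=e(U)=1.
\end{equation}

\begin{lemma}[{cf.~\cite{FZ,Pa2}}]\label{lem:rr}
We have
\[
h^0(2K_V+D)=\chi(2K_V+D)=p
=h^2(T_V(-\log D))-h^1(T_V(-\log D)).
\]
\end{lemma}
\begin{proof}
The divisor $D$ is connected and is not negative definite.
By Lemma~\ref{lem:known}, no $(-1)$-curve $E\not\subset D$ has $DE\le1$.
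Hence the negative part of the Zariski decomposition of $K_V+D$ is the bark of $D$
(\cite[Section 6]{Fu}).
It is supported on $D$ and has coefficients less than one.
The Kawamata--Viehweg theorem gives $H^i(2K_V+D)=0$ for $i>0$.
By Lemma~\ref{lem:known}~(iv), we have $H^0(T_V(-\log D))=0$.
The equalities now follow from the Riemann--Roch theorem and \eqref{eq:chern}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A model with simple singularities}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The construction in this subsection and the next is a variant of
Palka's almost minimal model of $(V,\frac12D)$, see \cite{Pa2}.
We include the proofs because we also contract curves on which $2K+D$ has degree zero.

A singular point of a reduced curve $B$ on a smooth surface $S$ is \emph{simple}
if it is a double point,
or a triple point whose strict transform under one blow-up has no triple point.
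If $B$ has only simple singularities, then so does its reduced total transform
under any blow-up (\cite[II.8]{BHPV}).

\begin{lemma}\label{lem:up}
Let $B\subset S$ have only simple singularities.
Let $\pi:\widetilde S\to S$ be a composite of blow-ups and
$\widetilde B$ the reduced total transform of $B$.
Then $2K_{\widetilde S}+\widetilde B-\pi^*(2K_S+B)$ is effective and $\pi$-exceptional.
\end{lemma}
\begin{proof}
Consider one blow-up with exceptional curve $E$.
The difference is $2E$ if the center is not on $B$,
and $(3-m)E$ if the center is a point of multiplicity $m\in\{1,2,3\}$ of $B$.
The general case follows by induction.
\end{proof}

In particular, $\KH(U)$ and $h^0(2K+D)$ can be computed on any SNC-completion of $U$.

Starting from $(V,D)$, we successively contract $(-1)$-curves $E$
with $(2K+B)E\le0$, where $B$ denotes the image of $D$ as a divisor at each stage.
Let $\pi:(V,D)\to(S,B)$ be the composite of a maximal sequence of such contractions.
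From now on we put
\[
K=K_S,\qquad M=2K+B.
\]
By construction,
\begin{equation}\label{eq:min}
ME\ge1\quad\text{for every $(-1)$-curve $E$ on $S$.}
\end{equation}

\begin{lemma}\label{lem:model}
The following assertions hold.
\begin{enumerate}
\item[\textnormal{(i)}]
The curve $B$ has only simple singularities.
The surface $S\setminus B$ is an affine open subset of $U$, and $e(S\setminus B)=1$.
In particular, $B$ is connected and supports an ample divisor.
\item[\textnormal{(ii)}]
We have $\kappa(S,M)=\KH(U)$ and $h^0(M)=\chi(M)=p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)
We check that each contraction preserves these properties.
Let $B'$ be the boundary before the contraction of $E$.

Suppose $E\subset B'$. Then $E(B'-E)\le3$.
Thus the image of $E$ is a point of multiplicity at most three on the new boundary.
It is smooth or simple, because $B'-E$ has multiplicity at most two at each point of $E$.
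The complement of the boundary is unchanged.

Suppose $E\not\subset B'$. Then $EB'\le2$.
Since $U$ contains neither a complete curve nor an affine line,
$E$ meets $B'$ transversally in two distinct points.
Thus $E$ is contracted to a node.
The complement loses a closed curve isomorphic to $\SC^*$,
so it remains affine and keeps its Euler characteristic.

(ii)
Let $\sigma$ be one of the contractions, and let $M'$, $M''$ be the divisors
$2K+B$ before and after it.
We have $M'=\sigma^*M''+aE$, where $a=-M'E\ge0$.
Hence $h^0(nM')=h^0(nM'')$ for all $n\ge1$, and
\[
\chi(M')=\chi(M'')-\tfrac12a(a-1)\le\chi(M'').
\]
By Lemma~\ref{lem:rr}, we get
$\kappa(S,M)=\KH(U)$ and $h^0(M)=p\le\chi(M)$.
The divisor $K+B=\pi_*(K_V+D)$ is big, so $h^2(M)=h^0(-K-B)=0$.
Thus $\chi(M)\le h^0(M)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The $(-2)$-twigs}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
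For a component $C$ of $B$, put $\beta(C)=C(B-C)$.
By a \emph{$(-2)$-twig} we mean a chain $T=T_1+\dots+T_{n-1}$ of $(-2)$-curves in $B$
which is maximal subject to $\beta(T_1)=1$ and $\beta(T_j)=2$ for $j>1$.
We call $n=n_T\ge2$ the \emph{order} of $T$.
The curve $B$ is connected and is not negative definite.
Hence distinct $(-2)$-twigs are disjoint, and each $T$ meets $B-T$ once, transversally,
at a point of $T_{n-1}$.
We say that $T$ is \emph{attached} to the component of $B-T$ through this point.

Let $\Delta$ be the sum of all $(-2)$-twigs. Put
\[
N=\sum_T\sum_{j=1}^{n_T-1}\frac{n_T-j}{n_T}\,T_j,\qquad
P=M-N,\qquad
\varepsilon=\sum_T\Bigl(1-\frac1{n_T}\Bigr).
\]
We have $MT_1=NT_1=-1$, and $MT_j=NT_j=0$ for $j>1$.
Thus $P$ is orthogonal to every component of $\Delta$, and $N^2=-\varepsilon$.
Since $KN=0$ and $\chi(M)=p$, we obtain
\begin{equation}\label{eq:P}
KP=KM,\qquad P^2=KM+2p-2+\varepsilon .
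\end{equation}

\begin{lemma}\label{lem:nef}
If $\KH(U)\ge0$, then $M=P+N$ is the Zariski decomposition of $M$.
\end{lemma}
\begin{proof}
It is enough to show that $P$ is nef.
Let $M=P_0+N_0$ be the Zariski decomposition.
The divisor $N_0-N$ has non-positive degree on each component of $\Delta$,
and $\Delta$ is negative definite.
Hence $N_0\ge N$.

Suppose that $PC<0$ for an irreducible curve $C$.
Then $C\not\subset\Delta$, and $C$ is a component of $N_0-N$.
Thus the components of $C+\Delta$ have a negative definite intersection matrix.

Assume first that $C$ is a $(-1)$-curve.
If $CR\ge2$ for a component $R$ of $\Delta$, then $(C+R)^2>0$.
If $C$ meets two components $R,R'$ of $\Delta$, then $(2C+R+R')^2\ge0$.
Both are impossible, so $C\Delta\le1$ and $NC<1$.
By \eqref{eq:min} we get $PC>0$, a contradiction.
Hence $KC\ge0$.

Since $P=2K+(B-N)$ and $B-N$ is effective, $C$ is a component of $B$.
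Let $t$ be the number of $(-2)$-twigs attached to $C$.
The union of $C$ and these twigs is negative definite, so it is not the whole of $B$.
Thus $\beta(C)-t\ge1$.
Since $NC\le t/2$, we have
\[
0>PC\ge KC+2p_a(C)-2+(\beta(C)-t)+t/2 .
\]
This forces $C$ to be a $(-2)$-curve with $t\le1$ and $\beta(C)=t+1$.
Then $C$ belongs to a $(-2)$-twig, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:prime}
Let $T,T'$ be distinct $(-2)$-twigs attached to the same component $C$.
Every common prime factor of $n_T$ and $n_{T'}$ divides $|H_1(U,\SZ)|$.
\end{lemma}
\begin{proof}
We first show that $\pi$ has no center on $T$.
Each node of $B$ lying on $T$ disconnects $B$,
and the same holds for the nodes above $T$ of any reduced total transform of $B$.
All intermediate boundaries are connected.
Hence every exceptional curve of $\pi$ above $T$ belongs to $D$.
The last such curve would be a $(-1)$-curve
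meeting the rest of $D$ in at most two points, contrary to minimality.
The same holds for $T'$.

We may thus regard $T$ and $T'$ as twigs of $D$ attached to the strict transform of $C$.
Put $Z_T=\sum_j jT_j$.
We have $Z_TT_{n_T-1}=-n_T$ and $Z_TC=n_T-1$,
and $Z_T$ is orthogonal to the other components of $D$.
Let $\ell$ be a prime dividing $n_T$ and $n_{T'}$.
Then $Z_T-Z_{T'}$ is a nonzero vector in the kernel of
the intersection matrix of $D$ modulo $\ell$.
The assertion follows from Lemma~\ref{lem:known}~(i).
\end{proof}

\begin{proposition}\label{prop:str}
Suppose that $0\le\KH(U)\le1$. One of the following holds.
\begin{enumerate}
\item[\textnormal{(i)}]
We have $P\equiv0$ and $2p+\varepsilon=2$.
\item[\textnormal{(ii)}]
There is a $\SP^1$-fibration $\varphi:S\to\SP^1$ whose fiber $F$ satisfies $BF=4$.
Each singular fiber is of the form $T+2E+T'$,
where $T,T'$ are $(-2)$-twigs of order two and $E$ is a $(-1)$-curve with $BE=3$.
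If $r$ is the number of singular fibers, then
\[
P\equiv\lambda F,\qquad\lambda=p-1+\frac r2>0 .
\]
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:nef}, $P$ is nef and $P^2=0$.
By \eqref{eq:P}, we have $KP=2-2p-\varepsilon$.
This gives (i) if $P\equiv0$.

Assume $P\not\equiv0$.
Since $B$ supports an ample divisor, we have $PB>0$.
From $0=PM=2KP+PB$ we get $KP<0$.
By the Riemann--Roch theorem, a multiple of $P$ moves.
Its moving part is orthogonal to $P$,
hence proportional to $P$ by the Hodge index theorem.
It defines a fibration $\varphi:S\to\SP^1$ with connected fiber $F$,
and $P\equiv\lambda F$ for some $\lambda>0$.
Since $KF<0$, the general fiber is $\SP^1$.
Therefore $\lambda=p-1+\varepsilon/2$.
The components of $\Delta$ lie in fibers.
Thus $MF=PF=0$, that is, $BF=4$.

Let $E$ be a $(-1)$-curve in a singular fiber.
We have $NE=ME\ge1$, so $E\Delta\ge2$.
Two components of a fiber meet at most once.
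Hence $E$ meets two components $T,T'$ of $\Delta$.
Then $(T+2E+T')^2\ge0$, so $T+2E+T'$ is the whole fiber.
It follows that $T$ and $T'$ are $(-2)$-twigs of order two.
Thus $ME=NE=1$, which means that $BE=3$.
Every $(-2)$-twig lies in a singular fiber, so $\varepsilon=r$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm1}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
The inequality $p\ge0$ is contained in Lemma~\ref{lem:rr}.
We prove that $p\le3$.
Let $\End_0\cE$ be the sheaf of traceless endomorphisms of $\cE=\Omega^1_V(\log D)$.

\begin{lemma}\label{lem:nil}
Let $L$ be $0$ or $K_V$.
A section $\phi$ of $(\End_0\cE)(L)$ with $\det\phi=0$ is zero.
\end{lemma}
\begin{proof}
Suppose $\phi\ne0$.
Its kernel is an invertible subsheaf $\mathcal O_V(A)$ of $\cE$.
Since $\phi$ is nilpotent, it induces a nonzero map
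$\cE/\mathcal O_V(A)\to\mathcal O_V(A+L)$.
Hence $2A-(K_V+D-L)$ is linearly equivalent to an effective divisor.
The divisor $K_V+D-L$ is $K_V+D$ or $D$, and both are big.
Thus $A$ is big, which contradicts Lemma~\ref{lem:known}~(iii).
\end{proof}

The determinant of a section of $(\End_0\cE)(K_V)$ lies in $H^0(2K_V)=0$.
By Lemma~\ref{lem:nil} and Serre duality, we have $H^2(\End_0\cE)=0$.
The Riemann--Roch theorem and \eqref{eq:chern} give
\[
h^0(\End_0\cE)\ge\chi(\End_0\cE)=3+c_1(\cE)^2-4c_2(\cE)=p-3 .
\]

Suppose $p\ge4$.
Then $\cE$ has a nonzero traceless endomorphism.
By Lemma~\ref{lem:nil}, its eigenvalues are two distinct constants.
Hence $\cE=\mathcal O_V(A_1)\oplus\mathcal O_V(A_2)$, where neither $A_1$ nor $A_2$ is big.
By \eqref{eq:chern}, we have $A_1^2+A_2^2=p-4\ge0$.
We may assume $A_1^2\ge0$.
Then $A_1$ or $-A_1$ is pseudoeffective.
In the second case $A_2=K_V+D-A_1$ would be big.
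So $A_1$ is pseudoeffective and not big.
Its Zariski decomposition then shows that $A_1$ is nef and $A_1^2=0$.
Hence $A_2^2\ge0$, and $A_2$ is nef for the same reason.
Thus $K_V+D$ is nef.
This contradicts $D(K_V+D)=-2$, and proves that $p\le3$.

We next prove the ``only if'' part.
The use of adjoint systems here follows the study of smooth rational curves
by Kumar and Murthy \cite{KM}.
Suppose that $p=0$ and $\KH(U)=2$.
By Lemma~\ref{lem:nef}, $P$ is nef and big.
We have $\lceil P\rceil=M$, and the fractional part of $P$ has SNC support.
By the Kawamata--Viehweg theorem and Lemma~\ref{lem:model},
\[
0\le h^0(K+M)=\chi(K+M)=\chi(M)+KM=KM .
\]
On the other hand, we have $0=\chi(M)=K(K+B)+p_a(B)$.
Since $B$ is reduced and connected, it follows that
\[
K^2=KM-K(K+B)=KM+p_a(B)\ge0 .
\]
As $S$ is rational, we get $h^0(-K)\ge K^2+1>0$.
Hence $KP\le0$.
Since $KP=KM\ge0$, we conclude that $KP=0$.
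Now $P^2>0$ and $K^2\ge0$, so $K\equiv0$ by the Hodge index theorem.
This is impossible on a rational surface.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm1} --- continued}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
It remains to prove the ``if'' part.
Assume that $\KH(U)\le1$ and $p\ge1$.
Then $h^0(M)=p>0$, so Proposition~\ref{prop:str} applies.
We derive a contradiction in each of its two cases.

\begin{lemma}\label{lem:xi}
There is a nonzero section $\xi$ of $T_S(M)$ which is tangent to $B$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rr} and Serre duality, we have $h^0(\cE(K_V))\ge p>0$.
Since $\cE$ has rank two, $\cE(K_V)$ is isomorphic to $T_V(-\log D)(2K_V+D)$.
A nonzero section of this sheaf defines $\xi$ outside the finitely many points
above which $\pi$ is not an isomorphism.
It extends over these points because $S$ is smooth.
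\end{proof}

\subsection{$P\equiv0$}
We have $2p+\varepsilon=2$, so $p=1$ and $\varepsilon=0$.
Thus $M=P$ is numerically trivial, hence linearly trivial.
So $\xi$ is a nonzero vector field on $S$ tangent to $B$.
Its flow gives infinitely many automorphisms of $S\setminus B$.
But $S\setminus B$ is open in $U$, so it has $\KB=2$.
This contradicts Lemma~\ref{lem:known}~(iv).

\subsection{$P\not\equiv0$}
We use the notation of Proposition~\ref{prop:str}~(ii).
A fiber of $\varphi$ is called \emph{good} if it is smooth,
is not contained in $B$, and meets $B$ in four distinct points.
A singular fiber $T+2E+T'$ is \emph{of type I} if $E\not\subset B$ and
$E$ meets $B$ in three distinct points.
All the remaining fibers are \emph{of type II}.
Let $r_1$ and $r_2$ be the numbers of fibers of type I and type II.
Note that $r_1\le r$.

\begin{lemma}\label{lem:iso}
The following assertions hold.
\begin{enumerate}
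\item[\textnormal{(i)}]
The cross ratio of the four points $F\cap B$ is locally constant
as $F$ runs through the good fibers.
\item[\textnormal{(ii)}]
We have $r_1+2r_2\le5$. If $r_2=0$, then $r_1=5$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i)
Since $MF=0$, the sheaf $\mathcal O_S(M)$ is trivial above a small disc
over which all fibers are good.
There $\xi$ is a vector field tangent to $B$.
The fibers are compact, so $\xi$ projects to a vector field on the disc.
If the projection were zero, then $\xi$ would restrict to a vector field
with four zeros on each fiber, and so $\xi=0$.
Hence the projection is nonzero.
The flow of $\xi$ identifies a general pair $(F,F\cap B)$ with all nearby ones.

(ii)
For a fiber $F$, put $d(F)=e(F\setminus B)+2$.
It vanishes on good fibers.
By Lemma~\ref{lem:model}~(i), we have
\[
1=e(S\setminus B)=-4+\sum_F d(F).
\]
We have $d(F)=1$ for a fiber of type I.
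It remains to see that $d(F)\ge2$ for a fiber of type II.
This is clear if $F\subset B$.
If $F=T+2E+T'$ and $E\not\subset B$, then $E$ meets $B$ in at most two points,
since $BE=3$ and $F$ is not of type I.
Finally, let $F\not\subset B$ be smooth.
If $F\cap B$ consisted of three points,
the cross ratio would tend to $0$, $1$ or $\infty$ as we approach $F$, contrary to (i).
So $F\cap B$ has at most two points.
\end{proof}

Let $G$ be the monodromy group of the four points $F\cap B$ over the good locus.
It is a subgroup of the symmetric group $S_4$.
Let $R\to\SP^1$ be the corresponding Galois cover, with $R$ smooth and projective.
After this base change, $B$ splits into four sections over the good locus.
We trivialize the $\SP^1$-bundle by sending three of them to $0,1,\infty$.
By Lemma~\ref{lem:iso}~(i), the fourth section is then constant.
Hence $G$ acts faithfully on $\SP^1$ by constant M\"obius transformations,
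and $S$ is isomorphic to $(R\times\SP^1)/G$ over the good locus.

For general $z\in\SP^1$, let $L\subset S$ be the closure of the image of $R\times\{z\}$.
It is a general fiber of the rational map $S\dashrightarrow\SP^1/G$.
Its normalization is $R$, and $LF=|G|$.
On good fibers, $L$ does not meet $B$.

\begin{lemma}\label{lem:typeI}
Let $F=T+2E+T'$ be of type I.
The monodromy around $F$ is a transposition, and $L\cap F\cap B=\emptyset$.
\end{lemma}
\begin{proof}
Near $F$, the curve $B-T-T'$ has three branches $C_0$, $C_\infty$ and $C_1$.
They meet $T$, $T'$ and $E$ respectively,
transversally and away from the nodes of $F$.
The first two are local sections of $\varphi$.
The third is a double cover of the base ramified at $F$.
This proves the first assertion.

Choose the coordinate $z$ so that $z=0$ on $C_0$ and $z=\infty$ on $C_\infty$.
The monodromy is then $z\mapsto-z$.
Thus $w=z^2$ is a meromorphic function near $F$,
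and we may assume that $w=1$ on $C_1$.
Write its divisor as
\[
2C_0-2C_\infty+aT+bE+a'T'.
\]
Restricting $w$ to $C_1$, we see that $b=0$.
Intersecting the divisor with $T$ and $T'$, we get $a=1$ and $a'=-1$.
Hence $w|_E$ has degree one.
A general level curve of $w$ has intersection number two with $F$,
and it meets $E$ at a general point.
So it meets $F$ at no other point.
Near $F$, the curve $L$ is a union of such level curves.
\end{proof}

Let $\widetilde S\to S$ resolve the map $S\dashrightarrow\SP^1/G$.
Let $\widetilde B$ be the reduced total transform of $B$,
and let $\widetilde L\cong R$ be the strict transform of $L$.
Then $\widetilde L^2=0$, and $\widetilde L$ meets $\widetilde B$ transversally.
Since $NL\ge0$, Lemma~\ref{lem:up} gives
\[
\lambda|G|=PL\le ML\le(2K_{\widetilde S}+\widetilde B)\widetilde L
=2(2g(R)-2)+\#(\widetilde L\cap\widetilde B).
\]
Let $m_1,\dots,m_{r_2}$ be the orders of the monodromies around the fibers of type II.
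By the Riemann--Hurwitz formula and Lemma~\ref{lem:typeI}, we have
\[
\frac{2g(R)-2}{|G|}=-2+\frac{r_1}2+\sum_{i=1}^{r_2}\Bigl(1-\frac1{m_i}\Bigr),
\qquad
\frac{\#(\widetilde L\cap\widetilde B)}{|G|}\le\sum_{i=1}^{r_2}\frac1{m_i}.
\]
Combining these with Proposition~\ref{prop:str}~(ii), we obtain
\begin{equation}\label{eq:main}
0<\lambda=p-1+\frac r2\le r_1+2r_2-4-\sum_{i=1}^{r_2}\frac1{m_i}.
\end{equation}

Case (1): $r_2=0$.
By Lemma~\ref{lem:iso}, we have $r\ge r_1=5$.
Then \eqref{eq:main} gives $5/2\le\lambda\le1$, which is impossible.

Case (2): $r_2>0$.
By Lemma~\ref{lem:iso} and \eqref{eq:main}, we have $0<\lambda<1$.
Hence $p=1$, $r=1$ and $\lambda=1/2$.
By \eqref{eq:main} again, $r_1+2r_2=5$.
Since $r_1\le r$, we get $r_1=1$, $r_2=2$ and $1/m_1+1/m_2\le1/2$.
An element of $S_4$ has order at most four, so $m_1=m_2=4$.
Thus there are exactly three fibers which are not good,
and their monodromies are a transposition and two $4$-cycles.
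These are three odd permutations, but their product is the identity.
This contradiction completes the proof of Theorem~\ref{thm1}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm2}}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Conditions (i) and (ii) are equivalent by Theorem~\ref{thm1}.
Condition (iii) implies (iv) by \cite[Theorem 1.3]{Pe}.
Condition (iv) implies (i) by Lemma~\ref{lem:rr}.
The next proposition shows that (ii) implies (iii).

\begin{proposition}\label{prop:tors}
Let $U$ be a $\SQ$-homology plane with $\KB=2$ and $0\le\KH(U)\le1$.
Then $|H_1(U,\SZ)|$ is divisible by $2$ or by $3$.
\end{proposition}
\begin{proof}
By Theorem~\ref{thm1}, we have $p=0$.
We apply Proposition~\ref{prop:str}.

Case (1): $P\equiv0$.
We have $\sum_T(1-1/n_T)=\varepsilon=2$.
Hence the orders of the $(-2)$-twigs are
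\[
(2,2,2,2),\quad(3,3,3),\quad(2,4,4)\quad\text{or}\quad(2,3,6).
\]
Let $C$ be a component to which some $(-2)$-twig is attached.
Since $PC=0$, the number $NC=\sum1/n_T$ is an integer,
where the sum runs over the twigs attached to $C$.
A non-empty sum of reciprocals of pairwise coprime integers greater than one
is never an integer.
So two of these orders have a common prime factor, which is $2$ or $3$.
Lemma~\ref{lem:prime} gives the assertion.

Case (2): $P\not\equiv0$.
We have $\lambda=r/2-1>0$, so $r\ge3$.
Thus there are at least six $(-2)$-twigs of order two.
If a singular fiber $T+2E+T'$ lies in $B$, then $T$ and $T'$ are both attached to $E$.
Otherwise each of these twigs is attached to a horizontal component of $B$.
Since $BF=4$, there are at most four such components.
In either case two of the twigs are attached to the same component.
By Lemma~\ref{lem:prime}, $|H_1(U,\SZ)|$ is even.
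\end{proof}

We prove the last assertion of Theorem~\ref{thm2} by an example.
Let $g$ act on $\SP^2$ by $(x:y:z)\mapsto(x:\omega y:\omega^2z)$,
where $\omega$ is a primitive cube root of unity.
The quotient $Y=\SP^2/\langle g\rangle$ has Picard number one
and three singular points of type $A_2$.
The smooth cubic
\[
C:\ x^2y+y^2z+z^2x=0
\]
is invariant and passes through the three fixed points of $g$.
Its image $\overline C\subset Y$ is a smooth rational curve.

Let $l$ be the tangent line to $C$ at a flex which is not fixed by $g$.
It meets $C$ only at that flex, so it contains no fixed point.
Hence $l$, $gl$ and $g^2l$ form a triangle, whose vertices are not on $C$.
The image $\overline l$ of $l$ is a rational curve with one node.
It meets $\overline C$ in one point, with contact of order three.
Pulling back to $\SP^2$, we see that
\begin{equation}\label{eq:ex}
2K_Y+\overline C+\overline l\equiv0 .
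\end{equation}

Let $S\to Y$ be the minimal resolution, and let $B$ be the reduced total transform of
$\overline C+\overline l$.
At each fixed point, $C$ is a coordinate axis in suitable local coordinates linearizing $g$.
So the three exceptional chains are $(-2)$-twigs of order three attached to $\overline C$.
By \eqref{eq:ex}, we have
\[
2K_S+B\equiv\sum_T\bigl(\tfrac23T_1+\tfrac13T_2\bigr).
\]

Let $V\to S$ consist of one blow-up at the node, with exceptional curve $E$,
and three blow-ups separating $\overline C$ from $\overline l$.
Let $D$ be the reduced total transform of $B$ with $E$ removed.
Then $D$ is an SNC tree of eleven rational curves, and $V$ has Picard number eleven.
Modulo the other nine components, the strict transforms of $\overline C$ and $\overline l$
have the classes $\overline C$ and $\overline l-2E$.
Thus the components of $D$ form a basis of $\Pic(V)\otimes\SQ$,
and $U=V\setminus D$ is a $\SQ$-homology plane.

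The divisor $2K_V+D$ is the pull-back of $2K_S+B$ plus an effective exceptional divisor.
Indeed, the coefficient of $E$ in the difference is zero,
and Lemma~\ref{lem:up} applies to the other blow-ups.
Hence $\KH(U)=0$.
Since $U$ is affine, $D$ is big.
So $2(K_V+D)=(2K_V+D)+D$ is big, that is, $\KB(U)=2$.
By Theorem~\ref{thm1}, we have $p(U)=0$.
Thus $U$ satisfies (i) but not (iii).

\end{document}
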